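# A short proof of the Ingremeau–Vogel sup-norm bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingremeau and Vogel proved that, in negative curvature, conjugating the Laplacian by a noisy Schrödinger propagator improves Hörmander's sup-norm bound by a power of the frequency. We give a short proof with the same exponent, for all of their parameters and every fixed time. It uses only the standard symbol calculus, Egorov's theorem for the unperturbed flow, and Hoeffding's inequality. No curvature assumption is needed. Repeating one step also improves the exponent.

## 1. Introduction

### The model

Let $(X,g)$ be a closed Riemannian manifold of dimension $d\ge2$. Put $P_0=-h^2\Delta_g/2$ and $p=|\xi|^2/2$, and let $\Phi^s$ be the Hamiltonian flow of $p$. Fix $t>0$, $0<\mu_1<\mu_2$ and $0<\beta<1/2$. Throughout, $h$ is small and $r=h^\beta$. Set
$$
q_\omega=\sum_{j\in J}\omega_jq_j,\qquad Q_\omega=\mathrm{Op}(q_\omega),\qquad U_\omega(s)=e^{-is(P_0+\delta Q_\omega)/h}.
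$$
Here $\mathrm{Op}$ is a semiclassical quantization with $\mathrm{Op}(1)=1$ that sends real symbols to self-adjoint operators. The finite set $J$, the real functions $q_j\in C_c^\infty(T^*X)$ and the coupling $\delta$ depend on $h$. We make the following assumptions, all contained in those of [IV24].

* **(H1)** Each $\operatorname{supp}q_j$ has diameter at most $Cr$, each point lies in at most $C$ of these supports, and $\|q_j\|_{C^k}\le C_kr^{-k}$. The symbol $q_\omega$ has order $-\infty$.
* **(H2)** $\sum_j\int_0^tq_j(\Phi^s\rho)\,ds\ge c_0>0$ whenever $\mu_1<2p(\rho)<\mu_2$.
* **(H3)** The $\omega_j$ are independent, with a common density $m\in C_c^2(\mathbb R)$.
* **(H4)** For some $\Gamma>0$,
$$\eta:=\frac{\delta}{r^2}\le h^\Gamma,\qquad \theta:=\frac{h}{\delta\sqrt r}\le h^\Gamma .$$

In particular $h\le\delta\le r^2$, so $hr^{-2}\le\eta$. The eigenfunctions of the random operator
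$$\widetilde P=U_\omega(t)(-h^2\Delta_g)U_\omega(-t)$$
are the functions $U_\omega(t)\psi$, where $\psi$ is an eigenfunction of $-h^2\Delta_g$.

### Previous results

A normalized eigenfunction of $-h^2\Delta_g$ with eigenvalue in $(\mu_1,\mu_2)$ is $O(h^{(1-d)/2})$ in $L^\infty$, by work of Avakumović, Levitan and Hörmander [Hö]. In negative curvature, Bérard [B] gained a factor $|\log h|^{-1/2}$.

Ingremeau and Vogel [IV24, Theorem 2.8] proved that, in negative curvature and with probability $1-O(h^\infty)$,
$$
\|U_\omega(t)\psi\|_{L^\infty}\le C_\varepsilon h^{\frac{1-d}2+\Gamma'-\varepsilon}\|\psi\|_{L^2},\qquad \Gamma'=\min\Big(\Gamma,\frac{(d-1)\beta}2\Big).\tag{1}
$$
Theirs is the only proof I know. It uses a Fourier integral operator normal form to write $\psi$ as a sum of about $h^{1-d}$ Lagrangian states, close to the unstable directions. It regroups these into separated families and propagates them on the universal cover, using the WKB analysis of the long companion paper [IV23].

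They suggest that the curvature assumption might be removable, possibly with further restrictions on the parameters and on $t$ [IV24, Remark 2.12]. Related work with Garcia-Ruiz has been announced [I26]; I have not seen a written account.

### Results

**Theorem 1.** *Assume (H1)–(H4), fix $C_1\ge 0$, and let $2E\in(\mu_1,\mu_2)$. Let $\psi$ be a deterministic, $L^2$-normalized linear combination of eigenfunctions of $P_0$ with eigenvalues in $[E-C_1h,E+C_1h]$. With probability $1-O(h^\infty)$,*
$$
\|U_\omega(t)\psi\|_{L^\infty}\le Ch^{\frac{1-d}2}\Big(\eta+\theta+h^{\frac{(d-1)\beta}2}\log\frac1h\Big).\tag{2}
$$
*All constants are independent of $E$ and $\psi$.*

This gives (1), for all admissible $\Gamma$ and all $\varepsilon>0$ at once, on every closed manifold. It also covers the spectral clusters of [IV24, Remark 2.9].

The main contribution is the proof. It uses no Lagrangian states, WKB expansions, perturbed classical flow or hyperbolic dynamics, and it quotes no result of [IV23] or [IV24]. Section 5, which is not needed for Theorem 1, adds the following.

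**Theorem 2.** *Under the same assumptions, the terms $\eta+\theta$ can be deleted from (2).*

Taking $\delta=h^{4/5}$ and $\beta$ just below $2/5$ gives the bound $h^{-3(d-1)/10-\varepsilon}$. For surfaces this is $h^{-3/10-\varepsilon}$, compared with $h^{-5/14-\varepsilon}$ in [IV24].

**The order of quantifiers.** As in the proof in [IV24, §5.3], $\psi$ is chosen before $\omega$. By Weyl's law and a union bound, one event of probability $1-O(h^\infty)$ serves for all members of any fixed orthonormal eigenbasis in the energy window. On that event, *every* normalized eigenfunction of $\widetilde P$ in the window satisfies (2), with the right side multiplied by the square root of its multiplicity.

Neither proof controls all unit vectors of a highly degenerate eigenspace at once without such a factor. Any $N$-dimensional space contains a unit vector with sup norm at least $(N/\operatorname{vol}X)^{1/2}$. Such a statement would therefore give a deterministic power saving for the multiplicities of $\Delta_g$, which to my knowledge is open in negative curvature.

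### The idea

Put $u=U_\omega(t)\psi$ and $\ell=h/r$. Instead of decomposing the eigenfunction, we split the single number $u(x)$ into $O(r^{1-d})$ pieces according to the direction of arrival at $x$. Three facts then suffice.

1. The squares of the pieces sum to $O(\ell^{1-d})$, because $u$ has mass $O(\ell)$ in a ball of radius $\ell$.
2. Each piece depends only on the noise in one geodesic tube, so Hoeffding's inequality applies.
3. Raising all the $\omega_j$ along a tube rotates the phase of its piece, so the piece has small mean.

Independence along separated trajectories is also the mechanism of [IV24]. Integration by parts in $\omega$ is applied to a WKB phase in [IV23, Proposition 9.2]; we apply it to the propagator itself. Splitting a point value into geodesic tubes is familiar from Canzani and Galkowski [CG]. Lemma 5 adapts the standard factorization proof of Hörmander's bound [KTZ], [Z, §7.4].

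## 2. Standard tools

Deterministic estimates are uniform in all parameters, including $|s|\le t$ and $\omega$ in any fixed cube $[-M,M]^J$. We usually omit the subscript $\omega$, and write $U_0(s)=e^{-isP_0/h}$.

Let $S$ be the class of symbols with $|\partial^\alpha a|\le C_\alpha r^{-|\alpha|}$. An operator is *negligible* if its kernel is $O(h^\infty)$ in $C^\infty$. Let $K$ be a closed, possibly $h$-dependent, subset of a fixed compact set in $T^*X$. Define
$$\Psi(K)=\{\mathrm{Op}(a)+\text{negligible}:\ a\in S,\ \operatorname{supp}a\subset K\}.$$
We write $\Psi$ when $K$ does not matter. Membership of a family in these classes is always meant with uniform constants.

We use three standard facts, valid because $\beta<1/2$. See [Z, Chapters 4, 9, 11, 14] and [DG, §3 and Appendix C].

* **(F1) Local form.** Operators in $\Psi$ are uniformly bounded between any two semiclassical Sobolev spaces $H_h^k$. In a chart, and modulo negligible operators, $\mathrm{Op}(a)$ is the Weyl quantization of a symbol in $a+hr^{-2}S$ supported in $\operatorname{supp}a$. The same holds for the left quantization.

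* **(F2) Products.** In a chart, the symbol of $a^wb^w$ has the asymptotic expansion $ab+\sum_{k\ge1}h^kL_k(\partial^ka,\partial^kb)$, with $L_k$ bilinear. Consequently
$$\mathrm{Op}(a)\mathrm{Op}(b)-\mathrm{Op}(ab)\in hr^{-2}\,\Psi(\operatorname{supp}a\cap\operatorname{supp}b).$$
Only one of the two symbols needs compact support.

* **(F3) Egorov's theorem for $P_0$.** If $a\in S$ is supported in $K$, then
$$U_0(s)\mathrm{Op}(a)U_0(-s)-\mathrm{Op}(a\circ\Phi^{-s})\in hr^{-2}\,\Psi(\Phi^sK).$$

The propagator $U(s)$ is uniformly bounded on every $H_h^k$, since it is unitary and commutes with the elliptic operator $1+P_0+\delta Q$. We also use the Sobolev bound $\|w\|_\infty\le Ch^{-d/2}\|w\|_{H_h^d}$.

Finally, apply Hoeffding's inequality [Hoe, Theorem 2] to real and imaginary parts. For independent complex random variables with $|Z_\nu|\le c_\nu$, it gives
$$
\mathbb P\Big(\Big|\sum_\nu(Z_\nu-\mathbb EZ_\nu)\Big|>2\tau\Big(\sum_\nu c_\nu^2\Big)^{1/2}\Big)\le4e^{-\tau^2}.\tag{3}
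$$

## 3. Two deterministic lemmas

From now on $u=U(t)\psi$. For an operator $A$, write $A(s)=U(s)AU(-s)$.

**Lemma 3.** *If $a\in S$ is supported in $K$ and $A=\mathrm{Op}(a)$, then*
$$A(s)\in\mathrm{Op}(a\circ\Phi^{-s})+\eta\,\Psi(\Phi^sK).$$

*Proof.* Put $A^0(s)=U_0(s)AU_0(-s)$. Differentiating $U(s-\sigma)A^0(\sigma)U(\sigma-s)$ in $\sigma$ gives
$$
A(s)=A^0(s)+\int_0^sU(s-\sigma)\,\frac{\delta}{ih}[Q,A^0(\sigma)]\,U(\sigma-s)\,d\sigma .
$$
By (F2) and (F3), $\frac\delta{ih}[Q,A^0(\sigma)]\in\eta\Psi(\Phi^\sigma K)$. Apply the same identity to this commutator, for time $s-\sigma$, and repeat. After $N$ steps,
$$
A(s)=A^0(s)+\sum_{k=1}^{N-1}\eta^kA_k+O(\eta^N),\qquad A_k\in\Psi(\Phi^sK),\tag{4}
$$
where the remainder is estimated between any two spaces $H_h^k$. Since $\eta\le h^\Gamma$, we may sum the symbols asymptotically, which preserves their support. Then (F3) and $hr^{-2}\le\eta$ give the claim. ∎

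**Corollary 4.**

(a) *Let $A\in\Psi(K)$. Suppose $\omega_j=\omega_j'$ whenever $\operatorname{supp}q_j$ meets $\bigcup_{0\le s\le t}\Phi^{-s}K$. Then $A\big(U_\omega(t)-U_{\omega'}(t)\big)$ is negligible.*

(b) *Let $a\in S$ be constant outside a fixed compact set, and vanish where $|p-E|\le cr$, for some $c>0$. Then $\mathrm{Op}(a)u=O(h^\infty)$ in $C^\infty$.*

*Proof.* (a) Duhamel's formula reads
$$
U_\omega(t)-U_{\omega'}(t)=\frac\delta{ih}\int_0^tU_\omega(s)\,Q_{\omega-\omega'}\,U_{\omega'}(t-s)\,ds.\tag{5}
$$
We have $AU_\omega(s)=U_\omega(s)A(-s)$ with $A(-s)\in\Psi(\Phi^{-s}K)$. By (F2), $A(-s)Q_{\omega-\omega'}$ is negligible.

(b) Write $\psi=\chi(P_0)\psi$ with a fixed $\chi\in C_c^\infty(\mathbb R)$; then $\chi(P_0)\in\Psi$ by [Z, Theorem 14.9]. By Lemma 3 and conservation of $p$, we have $\mathrm{Op}(a)u=U(t)A\psi$, where $A\in\Psi(K)$ and $|p-E|\ge cr$ on $K$.

On $K$, the function $r/(p-E)$ satisfies the bounds defining $S$. Multiplying the symbol of $A$ by it in charts, and using the expansion in (F2), we obtain
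$$A=A'\,\frac{P_0-E}{r}+\frac h{r^2}A'',\qquad A',A''\in\Psi(K).$$
Iterate this $N$ times and use $\|(P_0-E)^k\psi\|\le(C_1h)^k$. The result is $A\psi=O((h/r^2)^N)$ in every $H_h^k$. ∎

By (b), a fixed cutoff to a neighbourhood of the energy window changes $u$ by $O(h^\infty)$. By (a), so does deleting all the $q_j$ supported outside a large fixed compact set. We may therefore assume that $Q\in\Psi$.

**Lemma 5.** *For every $x\in X$ and $\varrho\ge h$, we have $\int_{B(x,\varrho)}|u|^2\le C\varrho$.*

*Proof.* Since $U(t)$ commutes with $P_0+\delta Q$,
$$U(t)P_0U(-t)=P_0+\delta\widetilde Q,\qquad \widetilde Q=Q-Q(t).$$
Hence $\|(P_0-E+\delta\widetilde Q)u\|\le C_1h$. By Lemma 3 and self-adjointness, $\widetilde Q\in\Psi$ has a real symbol $\tilde q$.

By Corollary 4(b), compactness and an $h$-independent partition of unity, it suffices to treat $v=\chi^wu$ in a chart with coordinates $(y_1,y')$. Here $\chi$ is supported close to a point where $\partial_{\xi_1}p\ne0$, and $E$ is close to the value of $p$ at that point. By (F1) and $\delta\le r^2$, the Weyl symbol of $P_0-E+\delta\widetilde Q$ is locally equal, modulo $hS$, to
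$$f=p-E+\delta\tilde q.$$

Again because $\delta\le r^2$, the perturbation $\delta\tilde q$ is $O(r)$ in $C^1$, and $f$, $\partial f$, $\partial^2f$ all lie locally in $S$. The implicit function theorem gives, near $\operatorname{supp}\chi$,
$$
f=e\cdot\big(\xi_1-\lambda(y,\xi')\big),\qquad e=\int_0^1(\partial_{\xi_1}f)\big(y,\lambda+s(\xi_1-\lambda),\xi'\big)\,ds,
$$
with $\lambda$ real and $|e|\ge c$. Repeated differentiation of $f(y,\lambda,\xi')=0$ shows that $\lambda,\partial\lambda\in S$. The formula for $e$ then shows that $e,\partial e\in S$. Extend $\lambda$ to a real, compactly supported function of $(y,\xi')$ with the same bounds.

When the first derivatives of both factors lie in $S$, the $k$-th term in (F2) lies in $h^kr^{2-2k}S\subset hS$. Therefore
$$(hD_{y_1}-\lambda^w)\chi^w=(\chi/e)^wf^w+O_{L^2\to L^2}(h).$$
It follows that $(hD_{y_1}-\lambda^w)v=hF$ with $\|F\|_{L^2}\le C$. For each $y_1$, the operator $\lambda^w$ is self-adjoint on $L^2(dy')$, so
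$$\Big|\frac d{dy_1}\|v(y_1,\cdot)\|^2\Big|\le2\|F(y_1,\cdot)\|\,\|v(y_1,\cdot)\|.$$
Thus $\sup_{y_1}\|v(y_1,\cdot)\|^2\le2\|F\|\|v\|\le C$. Now integrate over a $y_1$-interval of length $C\varrho$. ∎

## 4. Proof of Theorem 1

### Step 1. Splitting $u(x)$

Fix $x\in X$, a chart centred at $x$, and a cutoff $\varphi$ in the chart equal to $1$ near $x$. Let a hat denote the unitary semiclassical Fourier transform. By (F1), for $G\in\Psi(K)$,
$$
Gu(x)=(2\pi h)^{-d/2}\int\gamma(\xi)\,\widehat{\varphi u}(\xi)\,d\xi+O(h^\infty).\tag{6}
$$
Here $\gamma\in S$ is the left symbol of $G$ over $x$. It is supported in $K\cap T_x^*X$.

Let $\kappa>0$ be a small constant, to be fixed in Step 4. Take a maximal $\kappa r/2$-separated set $\{\rho_\nu\}$ in the sphere $T_x^*X\cap\{p=E\}$. The closed balls $B_\nu=\overline B(\rho_\nu,\kappa r)\subset T^*X$ have bounded overlap, and there are $O(r^{1-d})$ of them.

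Choose $a_\nu\in S$ supported in $B_\nu$, with $\sum_\nu a_\nu=1$ on the $\kappa r/4$-neighbourhood of the sphere. Put $A_\nu=\mathrm{Op}(a_\nu)$. Cutting off in $(p-E)/r$ splits $1-\sum_\nu a_\nu$ into a symbol as in Corollary 4(b) and a symbol whose support misses $T_x^*X$. By that corollary and (6),
$$
u(x)=\sum_\nu A_\nu u(x)+O(h^\infty).\tag{7}
$$

### Step 2. The sum of squares

We claim that for any family $G_\nu\in\Psi(B_\nu)$, possibly depending on $\omega$,
$$
\sum_\nu|G_\nu u(x)|^2\le C\ell^{1-d},\qquad \ell=h/r.\tag{8}
$$
Put $w=\varphi u/(1+|y|^2/\ell^2)$. Lemma 5, applied with radii $2^k\ell$, gives
$$\|w\|^2\le C\sum_{k\ge0}2^{-4k}\,2^k\ell\le C\ell.$$
Also $\widehat{\varphi u}=(1-r^2\Delta_\xi)\hat w$. In (6), move $1-r^2\Delta_\xi$ onto the symbol of $G_\nu$. The result is a bounded function supported in $B_\nu\cap T_x^*X$, a set of volume $O(r^d)$. By Cauchy–Schwarz,
$$|G_\nu u(x)|^2\le C\ell^{-d}\int_{B_\nu\cap T_x^*X}|\hat w|^2\,d\xi+O(h^\infty).$$
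Summing over $\nu$ and using bounded overlap proves (8).

### Step 3. Concentration

Let $J_\nu$ be the set of $j$ such that $\operatorname{supp}q_j$ meets the tube $\bigcup_{0\le s\le t}\Phi^{-s}B_\nu$. Let $Z_\nu$ be the value of $A_\nu u(x)$ after replacing every $\omega_j$ with $j\notin J_\nu$ by $0$. By Corollary 4(a),
$$Z_\nu=A_\nu u(x)+O(h^\infty).$$

A geodesic arc of bounded length is a union of boundedly many minimizing arcs. Hence:

**(G)** The times at which such an arc lies in a given ball of radius $Cr$ in $X$ are covered by $O(1)$ intervals of length $O(r)$.

If $J_\nu$ meets $J_{\nu'}$, then $\rho_{\nu'}$ is within $Cr$ of $\Phi^s\rho_\nu$ for some $|s|\le t$. In particular, the base point of $\Phi^s\rho_\nu$ is within $Cr$ of $x$. By (G), $\rho_{\nu'}$ lies in one of $O(1)$ balls of radius $O(r)$. So each $J_\nu$ meets only $O(1)$ others.

Greedy colouring therefore splits the indices $\nu$ into $O(1)$ classes, in each of which the sets $J_\nu$ are disjoint. Within a class, the $Z_\nu$ are functions of disjoint sets of variables. They are thus independent, and their moduli can be maximized simultaneously. By (8),
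$$\sum_{\nu\in\text{class}}\sup_\omega|Z_\nu|^2=\sup_\omega\sum_{\nu\in\text{class}}|Z_\nu|^2\le C\ell^{1-d}.$$
Apply (3) to each class and use (7). For $\tau\ge1$ we get
$$
\mathbb P\big(|u(x)-\mathbb Eu(x)|>C\tau\,\ell^{(1-d)/2}\big)\le Ce^{-\tau^2}.\tag{9}
$$

### Step 4. The mean

For $I\subset J$, put
$$q_I=\sum_{j\in I}q_j,\qquad Q_I=\mathrm{Op}(q_I),\qquad b_I=\int_0^tq_I\circ\Phi^{-s}\,ds,\qquad D_I=\sum_{j\in I}\partial_{\omega_j}.$$
By (H1), $q_I$ and $b_I$ lie in $S$ uniformly in $I$. In particular they are $C/r$-Lipschitz. By (5) and Lemma 3,
$$
D_Iu=\frac\delta{ih}Wu,\qquad W=\int_0^tQ_I(s)\,ds\in\mathrm{Op}(b_I)+\eta\Psi.\tag{10}
$$

*Choice of $I$.* Fix $\nu$, and mark points on the orbit $\{\Phi^{-s}\rho_\nu:0\le s\le t\}$ at time intervals $\kappa r$. Let $I$ consist of those $j$ for which $\operatorname{supp}q_j$ contains a marked point. By (H1), $|I|=O(1/r)$.

The function $q_{J\setminus I}$ vanishes at the marked points, so it is $O(\kappa)$ along the orbit. Since $b_J(\rho_\nu)\ge c_0$ by (H2), we get $b_I\ge c_0-C\kappa$ on $B_\nu$, with $C$ independent of $\kappa$. Fix $\kappa$ so that $b_I\ge c_0/2$ there.

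The operator $G_\nu=\mathrm{Op}(a_\nu/b_I)\in\Psi(B_\nu)$ is deterministic. By (F2), $A_\nu=G_\nu W+\eta R_\nu$ with a random $R_\nu\in\Psi(B_\nu)$. So (10) yields
$$
A_\nu u(x)=\frac{ih}\delta\,D_I\big(G_\nu u(x)\big)+\eta\,R_\nu u(x).\tag{11}
$$

*Integration by parts.* Since $m\ge0$, Taylor's formula gives $(m')^2\le2\|m''\|_\infty m$. Thus the independent variables $(m'/m)(\omega_j)$ have finite variance, and their mean is $\int m'=0$. Their sum $\Sigma_I$ over $j\in I$ therefore satisfies
$$\mathbb E\Sigma_I^2\le C|I|\le C/r.$$
For any $C^1$ function $Y(\omega)$, integration by parts gives
$$|\mathbb E\,D_IY|=|\mathbb E\,\Sigma_IY|\le Cr^{-1/2}(\mathbb E|Y|^2)^{1/2}.$$
Taking expectations in (11), we find
$$|\mathbb EA_\nu u(x)|\le C\theta\,\big(\mathbb E|G_\nu u(x)|^2\big)^{1/2}+\eta\,\big(\mathbb E|R_\nu u(x)|^2\big)^{1/2}.$$
Sum over the $O(r^{1-d})$ indices $\nu$, using (7), Cauchy–Schwarz and (8). Since $r\ell=h$,
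$$
|\mathbb Eu(x)|\le C(\theta+\eta)\,r^{\frac{1-d}2}\ell^{\frac{1-d}2}=C(\theta+\eta)\,h^{\frac{1-d}2}.\tag{12}
$$

### Step 5. All points at once

The function $u$ is bounded in every $H_h^k$, so $\|\nabla u\|_\infty\le Ch^{-d/2-1}$. It therefore suffices to bound $u$ on an $h^{d/2+1}$-net of $X$, which has polynomially many points in $1/h$.

At each of these points, use (12), and (9) with $\tau=\log(1/h)$. The total failure probability is at most
$$Ch^{-C}e^{-\log^2(1/h)}=O(h^\infty).$$
Since $\ell^{(1-d)/2}=h^{(1-d)/2}h^{(d-1)\beta/2}$, this proves (2). ∎

## 5. Complement: proof of Theorem 2

By (9) and Step 5, it suffices to show that $\mathbb Eu(x)=O(h^\infty)$. Fix $n\geq 1$. We integrate by parts $n$ times in disjoint sets of variables, so that no further regularity of $m$ is needed. Constants may now depend on $n$.

With $I$ as in Step 4, we have $b_I(\rho_\nu)\ge c_0/2$. By (G), each index $j$ contributes $O(r)$ to this sum. Hence $I$ contains disjoint sets $I_1,\dots,I_n$ with $b_{I_k}(\rho_\nu)\ge c_0/(4n)$. If $\kappa$ is chosen small enough in terms of $n$, then $b=b_{I_1}\cdots b_{I_n}$ is bounded below by a positive constant on the doubled ball $2B_\nu$.

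Iterating (5) gives
$$
D_{I_1}\cdots D_{I_n}u=\Big(\frac\delta{ih}\Big)^nWu,\qquad
W=\sum_{\pi\in\mathfrak S_n}\int_{0<s_1<\dots<s_n<t}Q_{I_{\pi(1)}}(s_1)\cdots Q_{I_{\pi(n)}}(s_n)\,ds.
$$
The term $A_k$ in (4) is a polynomial of degree at most $k$ in $\omega$. Truncating (4), we get $W=W'+O(\eta^n)$, where $W'$ is a polynomial in $\omega$ of bounded degree with values in $\mathrm{Op}(b)+\eta\Psi$.

Take $\tilde a\in S$ supported in $2B_\nu$ and equal to $1$ on $B_\nu$, and put $F=\mathrm{Op}(\tilde a/b)$. By (F2), right multiplication by $1-FW'$ maps $\Psi(B_\nu)$ into $\eta\Psi(B_\nu)$. Therefore
$$G=A_\nu\sum_{k=0}^{n-1}(1-FW')^kF\qquad\text{satisfies}\qquad GW=A_\nu+O_{L^2\to H_h^d}(\eta^n).$$

The operator $G$ is a polynomial in $\omega$ of bounded degree. It is bounded from $L^2$ to $H_h^d$, uniformly on every fixed cube. Its mixed derivatives under $D_{I_1},\dots,D_{I_n}$ are then bounded too, by equivalence of norms on polynomials of bounded degree in $n$ variables.

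Since the sets $I_k$ are disjoint, integration by parts gives, in $H_h^d$,
$$
\mathbb EA_\nu u=\Big(\frac{-ih}\delta\Big)^n\,\mathbb E\Big[\Big(\prod_{k=1}^n(D_{I_k}+\Sigma_{I_k})\,G\Big)u\Big]+O(\eta^n).
$$
The derivatives fall only on $G$. The $\Sigma_{I_k}$ are independent and satisfy $\mathbb E|\Sigma_{I_k}|\le Cr^{-1/2}$, so the right side is $O(\theta^n+\eta^n)$. By (7), (H4) and the Sobolev bound,
$$|\mathbb Eu(x)|\le C_n\,r^{1-d}h^{-d/2}h^{n\Gamma}.$$
As $n$ is arbitrary, $\mathbb Eu(x)=O(h^\infty)$. ∎
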